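\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}

\title{Fractional Borg--Levinson theorem with full and partial boundary data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the problem of recovering a potential from the boundary spectral data of the fractional Schr\"odinger operator. Let $n\ge2$, $0<a<1$, and let the normalized eigenfunctions $\phi_k$ solve
\[
\left((-\Delta)^a+q\right)\phi_k=\lambda_k\phi_k \ \mbox{ in }\Omega\subset\R^n,\qquad \supp\phi_k\subseteq\overline\Omega .
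\]
We prove that the pairs $\big(\lambda_k,\frac{\phi_k}{d^a}\big|_{\partial\Omega}\big)$ determine $q$, even when finitely many are missing. Here $d$ is the distance to the boundary, and $q$ is any bounded real function if $a\ge\frac12$ and any smooth real function if $a<\frac12$. Uniqueness was known for $a>\frac12$ when one of the potentials is non-negative and small in $C^1$.

For $n\ge3$ we also prove that the data on an arbitrarily small boundary patch determine both $\Omega$ and $q$, provided the patch contains a non-umbilic point with a positive principal curvature.
\end{abstract}
\maketitle

\section{Introduction \& main results}

This article concerns the fractional Borg--Levinson problem, as formulated by Das and Ghosh \cite{DG}. In the fractional Calder\'on problem \cite{GSU} both the sources and the measurements lie in the exterior of the domain. In \cite{Gh} the measurements were moved to the boundary. In the present problem the exterior is not accessible at all.

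Let $n\ge2$ and $0<a<1$. Let $\Omega\subset\R^n$ be a bounded open set with smooth boundary, not necessarily connected. Let $d$ be smooth, positive in $\Omega$, and equal near $\partial\Omega$ to the signed distance to $\partial\Omega$. For real $q\in L^\infty(\Omega)$ the problem
\begin{equation}\label{eig}
\begin{cases}\left((-\Delta)^a+q\right)\phi=\lambda\phi&\mbox{in }\Omega\\ \phi=0&\mbox{in }\R^n\setminus\Omega\end{cases}
\end{equation}
has eigenvalues $\lambda_1\le\lambda_2\le\dots\to\infty$, with real eigenfunctions $\phi_k\in H^a(\R^n)$ forming an orthonormal basis of $L^2(\Omega)$. The traces
\[
\gamma\phi_k:=\frac{\phi_k}{d^a}\Big|_{\partial\Omega}
\]
are continuous functions, see Subsection \ref{ssheat}. The question is whether the \emph{boundary spectral data} $(\lambda_k,\gamma\phi_k)_k$ determine $q$. Put
\[
\mathcal Q_a(\Omega)=\begin{cases}L^\infty(\Omega;\R)&\mbox{if }\frac12\le a<1,\\ C^\infty(\overline\Omega;\R)&\mbox{if }0<a<\frac12.\end{cases}
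\]
Below, $(\lambda^j_k,\phi^j_k)$ are the eigenvalues and some real orthonormal eigenbasis for the potential $q_j$.

\begin{Theorem}\label{thm1}
Let $q_1,q_2\in\mathcal Q_a(\Omega)$. Suppose that for some $k_0$
\[
\lambda_k^1=\lambda_k^2\quad\mbox{and}\quad\gamma\phi^1_k=\gamma\phi^2_k\ \mbox{ on }\partial\Omega,\qquad\forall k\ge k_0 .
\]
Then $q_1=q_2$ in $\Omega$.
\end{Theorem}

In the second result the traces are known only on a small patch, and the rest of the boundary is unknown. A boundary point is \emph{umbilic} if its principal curvatures are all equal. Curvatures are signed so that those of a ball are positive.

\begin{Theorem}\label{thm2}
Let $\Omega_1,\Omega_2$ be bounded smooth open sets which coincide in an open neighbourhood $O$ of a point $x_0\in\partial\Omega_1$, and let $\Sigma=O\cap\partial\Omega_1$. Assume that either
\begin{itemize}
\item[(a)] $n\ge3$ and $x_0$ is not umbilic, or
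\item[(b)] $\Sigma$ lies on the boundary of a ball containing $\Omega_1\cup\Omega_2$.
\end{itemize}
Let $q_j\in L^\infty(\Omega_j;\R)$, and suppose that
\[
\lambda_k^1=\lambda_k^2\quad\mbox{and}\quad\gamma\phi^1_k=\gamma\phi^2_k\ \mbox{ on }\Sigma,\qquad\forall k\ge1 .
\]
Then $\Omega_1=\Omega_2$. Moreover $q_1=q_2$ in each of the following cases:
\begin{itemize}
\item[(i)] $q_1=q_2$ in some neighbourhood of $x_0$;
\item[(ii)] $q_j\in\mathcal Q_a(\Omega_j)$, and some principal curvature at $x_0$ is positive.
\end{itemize}
\end{Theorem}

For example, any open piece of the boundary of an ellipsoid in dimension $n\ge3$, or of a disc, determines every potential in $\mathcal Q_a$. If $\Omega$ is disconnected, a patch on one component determines the position and shape of the other components, and the potential on them. This is false for $a=1$.

\begin{Remark}
If $n\ge3$ and $\Omega$ is connected, some boundary point satisfies (a) or (b), since closed umbilic hypersurfaces are spheres. Hence, by (i), the full data determine bounded compactly supported potentials also when $a<\frac12$. We do not settle the case of general bounded potentials for $a<\frac12$, nor that of patches outside Theorem \ref{thm2}.
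\end{Remark}

Our starting point is the idea of \cite{Gh}. By Green's formula, measuring $u/d^a$ on $\Sigma$ amounts to testing against \emph{large solutions}, which blow up like $d^{a-1}$ on $\Sigma$, and these solutions act at a distance through the nonlocal operator. In \cite{Gh} that action is read off on an exterior open set. Here the spectral parameter $\lambda$ takes the place of that set, in two ways.

As $\lambda\to-\infty$, the large solution with pole $x\in\partial\Omega$ concentrates at $x$. Elsewhere it looks like a multiple of $|x-z|^{-n-2a}$. Products of two such kernels with poles on $\Sigma$ turn out to be complete, and this carries uniqueness from one boundary point to all of $\R^n$.

As $\operatorname{Re}\lambda\to+\infty$, there are large solutions concentrated near a chord of $\Omega$. They give the integral of $q$ over the chord. For $a\le\frac12$ the potential is not a small perturbation at high energy, and we recover this integral from a phase shift.

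\subsection*{Literature}
For $a=1$, Theorem \ref{thm1} is due to Nachman, Sylvester and Uhlmann \cite{NSU} and Novikov \cite{No}, and to Isozaki \cite{Is} when finitely many data are missing. Partial data are treated by the boundary control method, see \cite{KKL}. That method rests on finite speed of propagation, which fails for $a<1$.

The closest earlier result is that of Das and Ghosh \cite{DG}. They prove uniqueness for $\frac12<a<1$, from all the data on the whole boundary, when one potential is non-negative and is small together with its gradient. Choulli \cite{Ch} studies a fractional problem with interior spectral data. Gimperlein and Goffeng \cite{GG} recover the boundary Taylor series of $V$ from the boundary Dirichlet-to-Neumann map of the different operator $(-\Delta+V)^a$.

Several of our tools are borrowed. Large solutions and their Green formula come from Abatangelo \cite{Ab} and Grubb \cite{G14,G18}. Fractional geometrical optics was developed for exterior data by Covi, de Hoop and Salo \cite{CHS}. Our boundary layer uses the Wiener--Hopf method \cite{Es}, and is related to Kwa\'snicki's half-line eigenfunctions \cite{Kw}. The use of complex energies for $a>\frac12$ follows \cite{Is}. The local support argument for the X-ray transform is Strichartz's \cite{St}, and the argument for integer-valued $H^{1/2}$ functions is of the kind found in \cite{Br}.

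Section 2 recalls the direct problem and constructs the two families of large solutions. Section 3 proves the theorems. The Appendix contains the completeness result for products of Riesz kernels.

\section{Preliminaries: Direct problem}

\subsection{Dirichlet problem and large $a$-harmonic functions}
We write
\[
Au(x)=(-\Delta)^au(x)=\mathrm{p.v.}\int(u(x)-u(z))J(x-z)\,dz,\qquad J(z)=\frac{C_{n,a}}{|z|^{n+2a}},
\]
and $J_x=J(x-\cdot)$. Functions on $\Omega$ are extended by zero. We put $(u,v)=\int_\Omega uv$ and $\langle s\rangle=(1+s^2)^{1/2}$, and $\|\cdot\|$ is the $L^2$ norm.

Let $H_q$ be the self-adjoint operator in $L^2(\Omega)$ with form $\|A^{1/2}u\|^2+\int q|u|^2$, defined for $u\in H^a(\R^n)$ supported in $\overline\Omega$. Since $\int_{\R^n\setminus\Omega}J_x\ge c\,d(x)^{-2a}$ in $\Omega$, such $u$ satisfy
\begin{equation}\label{hardy}
\|d^{-a}u\|\le C\|A^{1/2}u\| .
\end{equation}
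By Ros-Oton and Serra \cite{RS}, there is $\alpha>0$ such that
\begin{equation}\label{RS}
\|d^{-a}H_0^{-1}g\|_{C^\alpha(\overline\Omega)}\le C\|g\|_{L^\infty(\Omega)} .
\end{equation}
By \cite{Ab,G14,G18}, for each $f\in C^\infty(\partial\Omega)$ there is $U_f\in d^{a-1}C^\infty(\overline\Omega)$ with $AU_f=0$ in $\Omega$ and $U_f/d^{a-1}=f$ on $\partial\Omega$, and
\begin{equation}\label{green}
(U_f,g)=\Gamma(a)\Gamma(a+1)\int_{\partial\Omega}f\,\gamma H_0^{-1}g,\qquad g\in C^\infty(\overline\Omega).
\end{equation}
This extends to $g\in L^\infty(\Omega)$ by bounded a.e.\ approximation, since \eqref{RS} makes the traces converge uniformly.

\subsection{Heat kernel and its boundary traces}\label{ssheat}
Let $p^q(t,x,z)$ be the kernel of $e^{-tH_q}$, and let $g_t(z)=t\,(t^{1/2a}+|z|)^{-n-2a}$. Chen, Kim and Song \cite{CKS} proved, for bounded $C^{1,1}$ open sets, that
\begin{equation}\label{CKS}
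p^0(t,x,z)\asymp\Big(1\wedge\frac{d(x)^a}{\sqrt t}\Big)\Big(1\wedge\frac{d(z)^a}{\sqrt t}\Big)g_t(x-z),\qquad0<t\le1,
\end{equation}
and that $p^0\le Ce^{-ct}d(x)^ad(z)^a$ for $t\ge1$. In particular the upper bound in \eqref{CKS} holds for all $t$. Trotter's formula gives
\begin{equation}\label{trot}
e^{-t\|q\|_\infty}p^0\le p^q\le e^{t\|q\|_\infty}p^0 .
\end{equation}
For $0\le\beta<1$ the mean of $1_\Omega d^{-\beta}$ over $B(x,r)$, $x\in\Omega$, is at most $C(d(x)+r)^{-\beta}$. Hence
\begin{equation}\label{mean}
\int_\Omega g_t(x-z)\,d(z)^{-\beta}dz\le C\,(d(x)+t^{1/2a})^{-\beta}.
\end{equation}

Since $e^{-tH_q}$ has a bounded kernel, $\|\phi_k\|_\infty\le C_te^{t\lambda_k}$ and $\sum e^{-t\lambda_k}<\infty$ for every $t>0$. By \eqref{RS}, $\phi_k/d^a$ belongs to $C(\overline\Omega)$ and obeys a bound of the same form. So $p^q(t,x,z)/(d(x)d(z))^a$ is continuous up to the boundary. For $x,y\in\partial\Omega$ and $z\in\Omega$ the traces of $p^q$ are
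\begin{align*}
\pi^q(t,x,z)&=\sum_k e^{-t\lambda_k}\gamma\phi_k(x)\,\phi_k(z),\\
K^q(t,x,y)&=\sum_k e^{-t\lambda_k}\gamma\phi_k(x)\,\gamma\phi_k(y).
\end{align*}
They inherit \eqref{trot} and the bounds
\begin{equation}\label{pib}
\pi^0\asymp t^{-1/2}\big(1\wedge t^{-1/2}d(z)^a\big)g_t(x-z),\qquad K^0\asymp t^{-1}g_t(x-y),
\end{equation}
where the lower bounds are for $t\le1$.

\subsection{Large solutions at negative energy}
For large $\tau>0$ and distinct $x,y\in\partial\Omega$ define
\begin{gather*}
P^q_x(z)=\int_0^\infty e^{-\tau t}\pi^q(t,x,z)\,dt,\qquad M^q(x,y)=\int_0^\infty e^{-\tau t}K^q(t,x,y)\,dt,\\
m(x)=\int_\Omega P_x^0,\qquad\theta=\tau(H_0+\tau)^{-1}1 .
\end{gather*}
We suppress the dependence on $\tau$. In view of \eqref{green}, $P_x^q$ is the large solution with pole $x$ at energy $-\tau$. We have $0\le\theta\le1$, and $\theta\to1$ in $L^2(\Omega)$ as $\tau\to\infty$. From \eqref{trot} and \eqref{pib},
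\begin{gather}
m(x)\asymp\tau^{-1/2},\qquad0\le P_x^q\le C\tau^{-3/2}J_x,\label{Pb}\\
\|P_x^q-P^0_x\|_{L^1}\le C\tau^{-3/2},\qquad|P^q_x-P^0_x|\le C\tau^{-5/2}J_x.\label{Pq}
\end{gather}
Thus $P_x^0/m(x)$ is a probability density which concentrates at $x$.

\begin{Lemma}\label{lemid}
For bounded real $q,\tilde q$ and $x\ne y$,
\[
M^{\tilde q}(x,y)-M^q(x,y)=\int_\Omega(q-\tilde q)\,P_x^q\,P_y^{\tilde q}.
\]
\end{Lemma}
\begin{proof}
Duhamel's formula reads
\[
(p^{\tilde q}-p^q)(t,\xi,\zeta)=\int_0^t\!\int_\Omega p^q(s,\xi,z)\,(q-\tilde q)(z)\,p^{\tilde q}(t-s,z,\zeta)\,dz\,ds .
\]
Divide by $d(\xi)^ad(\zeta)^a$ and let $\xi\to x$, $\zeta\to y$. The inner integral converges for each $s$ and is bounded by $C_ts^{-1/2}(t-s)^{-1/2}$, so we may pass to the limit. Then take Laplace transforms. They converge absolutely by \eqref{Pb} and \eqref{Pq}.
\end{proof}

For $V\in L^\infty(\Omega)$ put $[V]_x=m(x)^{-1}\int_\Omega V\theta P_x^0$. If $D$ is another bounded smooth open set, then $p^D,P^D_x,M^D,m^D$ denote the above objects for $D$ with zero potential.

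\begin{Proposition}[Long range asymptotics]\label{jump}
Fix distinct $x,y\in\partial\Omega$ and real $q,\tilde q,V\in L^\infty(\Omega)$. As $\tau\to\infty$,
\begin{equation}\label{j1}
\frac{\tau P_x^q}{m(x)}=\theta J_x+o(1)
\end{equation}
uniformly in $\Omega$ outside any neighbourhood of $x$, and
\begin{equation}\label{j2}
\frac{\tau}{m(x)m(y)}\int_\Omega VP_x^qP_y^{\tilde q}=J(x-y)\big([V]_x+[V]_y\big)+o(1).
\end{equation}
If a smooth open set $D\subset\Omega$ coincides with $\Omega$ near $x$ and near $y$, then $m^D/m\to1$ at these points, and
\begin{equation}\label{j3}
\frac{\tau}{m(x)m(y)}\big(M^0-M^D\big)(x,y)\longrightarrow\int_{\Omega\setminus D}J_xJ_y .
\end{equation}
\end{Proposition}

\begin{proof}
Let $D\subset\Omega$ be smooth and coincide with $\Omega$ in $B(x,2\varrho)$. The $2a$-stable process leaves $D$ by a jump into $\R^n\setminus\overline D$, see \cite{Bo}. The Ikeda--Watanabe formula \cite{IW} and the strong Markov property therefore give, for $\xi\in D$ and $z\in\Omega\setminus\partial D$,
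\begin{equation}\label{IW}
p^0(t,\xi,z)=p^D(t,\xi,z)+\int_0^t\!\int_{\Omega\setminus\overline D}\mathcal N(s,\xi,z')\,p^0(t-s,z',z)\,dz'ds,
\end{equation}
where $\mathcal N(s,\xi,z')=\int_Dp^D(s,\xi,\xi')J(\xi'-z')\,d\xi'$.

Let $|\xi-x|<\varrho/2$, and apply \eqref{CKS} in $D$. The part $|\xi'-x|<\varrho$ contributes at most $Cd(\xi)^as^{-1/2}$ to $\mathcal N$. On the remaining part,
\[
p^D(s,\xi,\xi')\le Cd(\xi)^a\dist(\xi',\partial D)^a\le Cd(\xi)^a|\xi'-z'|^a,
\]
so that part contributes at most $Cd(\xi)^a\dist(z',D)^{-a}$. This is integrable in $z'$.

By dominated convergence we may thus take the trace $\gamma$ in \eqref{IW} at $\xi=x$. If $D$ also coincides with $\Omega$ near $y$, we may then take it at $z=y$, since after division by $d(z)^a$ the $z'$-integral is $O(s^{-1/2}(t-s)^{-1/2})$. Taking Laplace transforms gives
\begin{equation}\label{IW2}
P_x^0=P^D_x+(H_0+\tau)^{-1}N_x,\qquad (M^0-M^D)(x,y)=\int_\Omega N_xP_y^0,
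\end{equation}
where $N_x=1_{\Omega\setminus\overline D}\,(J*P_x^D)$. The same splitting, with the concentration of $P_x^D/m^D(x)$, shows that uniformly on $\Omega\setminus\overline D$
\[
N_x/m^D(x)=J_x+o(1)+O\big(\tau^{-1/2}\dist(\cdot,D)^{-a}\big).
\]
Hence $N_x/m^D(x)\to1_{\Omega\setminus D}J_x$ in $L^1$, and uniformly away from $\overline D$. Integrating the first identity in \eqref{IW2} gives $m(x)=m^D(x)+O(\tau^{-3/2})$.

To prove \eqref{j1} outside $B(x,r)$, choose $D\subset B(x,r/2)$. The kernel of $\tau(H_0+\tau)^{-1}$ at $(z,z')$ is non-negative, has $z'$-integral $\theta(z)$, and is at most $C\tau^{-1}J(z-z')$. So \eqref{IW2} gives \eqref{j1} for $q=0$, and \eqref{Pq} gives it for all $q$. For general $D$, \eqref{j3} now follows from the second identity in \eqref{IW2} and \eqref{j1} at $y$.

For \eqref{j2}, consider the part of $\Omega$ where $|z-x|\le|z-y|$. There $\tau P^{\tilde q}_y/m(y)=\theta J_y+o(1)$ uniformly. Also $P_x^q/m(x)$ differs by $o(1)$ in $L^1$ from $P_x^0/m(x)$, which concentrates at $x$. This part therefore contributes $J(x-y)[V]_x+o(1)$. The other part is symmetric.
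\end{proof}

\subsection{Large solutions at positive energy}\label{ssbeam}
A \emph{chord} is a segment $[x_-,x_+]$ with ends on $\partial\Omega$ and interior in $\Omega$. It is \emph{oblique} if it is neither tangent nor normal to $\partial\Omega$ at either end. Fix an oblique chord, with unit direction $\omega$ from $x_-$ to $x_+$. Let $\mathcal T\subset\R^n$ be a thin neighbourhood of it. Then $\mathcal T\cap\partial\Omega$ consists of two small pieces $\Sigma_\pm\ni x_\pm$.

Let $V\in C^\infty(\R^n;\R)$. A \emph{phase for $V$} is a real function $\Phi(x,\eta)$, smooth for $x$ near $\overline{\mathcal T}$ and $\eta$ near $0$, such that
\begin{equation}\label{eik}
|\nabla_x\Phi|^{2a}+\eta V=1,\qquad\Phi(x,0)=\omega\cdot x .
\end{equation}
The method of characteristics gives phases whose values on $\partial\Omega$ near one chosen end are any prescribed smooth perturbation of $\omega\cdot x$. Indeed $\omega$ is transversal to $\partial\Omega$ there, and for small $\eta$ the characteristics are close to parallel lines. The range of $\eta$ depends on $V$, but $\mathcal T$ need not.

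From now on $h>0$ is small, and
\[
\eta=h^{2a},\qquad L=\eta(A+V)-1,\qquad\Xi_h=\big((d/h)^{-a}+(d/h)^{a-1}\big)\langle d/h\rangle^{-2}.
\]

\begin{Proposition}[Large solutions along a chord]\label{beam}
Given a phase $\Phi$ for $V$, there are $w_h\in C^\infty(\mathcal T\cap\Omega)$ and $f_h\in C^\infty(\Sigma_-\cup\Sigma_+)$ with the following properties. For $b\in C_c^\infty(\mathcal T)$, the function $u=bw_h$, extended by zero, satisfies in $\Omega$
\begin{gather}
|u-be^{i\Phi/h}|\le C(d/h)^{a-1}\langle d/h\rangle^{-2},\label{b1}\\
Lu=-2aih\,(\omega\cdot\nabla b)\,w_h+hr,\qquad|r|\le C(h+\eta+\Xi_h).\label{b2}
\end{gather}
The constants are uniform for $b$ in bounded subsets of $C_c^\infty(\mathcal T)$. Moreover
\begin{equation}\label{b3}
(u,A\phi)-(Au,\phi)=\int_{\partial\Omega}bf_h\,\gamma\phi,\qquad\forall\phi\in H_0^{-1}L^\infty(\Omega).
\end{equation}
Finally $f_h=O(h^{1-a})$, and $f_h|_{\Sigma_\pm}$ depends only on $h$ and the restrictions of $\Phi$ and $V$ to $\Sigma_\pm$.
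\end{Proposition}

\begin{proof}
\emph{Step 1: Symbols.} For $x$ near $x_\pm$ and $\sigma\in\R$, let $S^m$ consist of the smooth functions with $|\partial_x^\alpha\partial_\sigma^jF|\le C_{\alpha j}\langle\sigma\rangle^{m-j}$, uniformly in $h$. Put $\check F(x,s)=\frac1{2\pi}\int e^{is\sigma}F\,d\sigma$. We use a standard fact. For $0<\epsilon<1$, one has $F\in S^{-\epsilon}$ if and only if $\check F$ is an integrable function of $s$, smooth for $s\ne0$, with
\begin{equation}\label{kern}
|\partial_x^\alpha(s\partial_s)^j\check F|\le C_{\alpha jN}|s|^{\epsilon-1}\langle s\rangle^{-N}\qquad\forall\alpha,j,N.
\end{equation}
Call $F$ a plus symbol if $\check F$ is supported in $s\ge0$, and a minus symbol if it is supported in $s\le0$. Each class contains the polynomials in $\sigma$ and is closed under products. Define
\[
I(F)=\frac1{2\pi i}\int e^{i\sigma d(x)/h}\frac{F(x,\sigma)}{\sigma-i0}\,d\sigma=1_\Omega F(x,0)+(F^\sharp)\check{\ }(x,d/h),
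\]
where $F^\sharp=(F(x,\sigma)-F(x,0))/(i\sigma)$. If $F$ is a plus symbol, $I(F)$ is supported in $\overline\Omega$. If $F/\sigma$ is a minus symbol, $I(F)=0$ in $\Omega$. If $F\in S^m$ with $0<m<1$, then $I(F)$ is an integrable function, and \eqref{kern} gives
\begin{equation}\label{IF}
I(F)=F(x,0)+O\big((d/h)^{-m}\langle d/h\rangle^{-2}\big)\quad\mbox{in }\Omega.
\end{equation}

\emph{Step 2: Factorization.} Near $x_\pm$ put $\mu=\nabla\Phi\cdot\nabla d$ and $\rho=(|\nabla\Phi|^2-\mu^2)^{1/2}$. Since the chord is not normal to $\partial\Omega$, $\rho$ is bounded below. Let
\[
Z=|\nabla\Phi+\sigma\nabla d|^2=(\sigma+\mu)^2+\rho^2,\qquad Z_0=|\nabla\Phi|^2 .
\]
Then
\[
\ell:=Z^a-Z_0^a=\sigma(\sigma+2\mu)\,Z^{a-1}e^{G},\qquad G=\log\frac{1-(Z_0/Z)^a}{1-Z_0/Z}.
\]
The singularity at $Z=Z_0$ is removable, and $G\in S^{-2a}\subset S^{-a}$. Define $G_\pm$ by $\check G_\pm=1_{\pm s>0}\check G$. By \eqref{kern}, $G_\pm\in S^{-a}$. Set
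\[
B_\pm=\big(\rho\pm i(\sigma+\mu)\big)^{a-1}e^{G_\pm},\qquad c(x,\sigma)=\frac{B_+(x,0)}{B_+(x,\sigma)}.
\]
Then $c\in S^{1-a}$ is a plus symbol with $c(x,0)=1$. Also
\[
\ell c/\sigma=(\sigma+2\mu)\,B_+(x,0)\,B_-
\]
is a minus symbol. Take a cutoff $\chi$, supported near the two ends and equal to $1$ near $\Sigma_\pm$, and define
\[
w_h=e^{i\Phi/h}\big(1-\chi+\chi I(c)\big).
\]
Now \eqref{b1} follows from \eqref{IF}. For $0<\epsilon<\min(a,1-a)$ we have $c^\sharp-B_+(x,0)(1+i\sigma)^{-a}\in S^{-a-\epsilon}$. The inverse transform of $(1+i\sigma)^{-a}$ is $s_+^{a-1}e^{-s}/\Gamma(a)$. Hence
\begin{equation}\label{tr}
I(c)=\frac{B_+(x,0)}{\Gamma(a)}(d/h)^{a-1}+O\big((d/h)^{a-1+\epsilon}\big),\qquad0<d<h .
\end{equation}

\emph{Step 3: The equation.} Up to an operator with smooth kernel, $A$ is a classical pseudodifferential operator. The fundamental asymptotic expansion lemma \cite[Chapter VIII]{Ta} therefore says the following. Let $v\in C_c^\infty$, let $\Psi$ be real and smooth with $\nabla\Psi\ne0$ near $\supp v$, and let $\Lambda\ge1$. Near $\supp v$,
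\begin{equation}\label{wkb}
e^{-i\Lambda\Psi}A(e^{i\Lambda\Psi}v)=\Lambda^{2a}|\nabla\Psi|^{2a}v+\Lambda^{2a-1}v_1,
\end{equation}
where
\[
v_1=-2ai\,|\nabla\Psi|^{2a-2}\nabla\Psi\cdot\nabla v+O\big(|\nabla^2\Psi|+\Lambda^{-1}\big).
\]
All derivatives of $v_1$ in $x$, in $\log\Lambda$, and in any compact set of parameters on which $\Psi$ depends smoothly, are bounded by seminorms of $v$. At positive distance from $\supp v$, the function $A(e^{i\Lambda\Psi}v)$ and its derivatives are $O(\Lambda^{-\infty})$.

By \eqref{b1} we may replace $w_h$ by $e^{i\Phi/h}$ on the right of \eqref{b2}. Writing $b=(1-\chi)b+\chi b$, we are left with two cases.

In the first, $u=e^{i\Phi/h}b$ with $\supp b\subset\Omega$. Then \eqref{b2} follows from \eqref{wkb} and \eqref{eik}, because $\nabla\Phi=\omega+O(\eta)$ in $C^1$.

In the second, $u=e^{i\Phi/h}I(bc)$ with $b$ supported near one end. Apply \eqref{wkb} with
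\[
\Lambda=\langle\sigma\rangle/h,\qquad\Psi=(\Phi+\sigma d)/\langle\sigma\rangle,\qquad v=bc(\cdot,\sigma).
\]
The phase $\Psi$ depends smoothly on $\eta$ and on the point $(1,\sigma)/\langle\sigma\rangle$ of the closed half circle. Its gradient is bounded below, because $\rho$ is. Hence, near $\supp b$,
\[
L\big(e^{i(\Phi+\sigma d)/h}bc\big)=e^{i(\Phi+\sigma d)/h}(\ell bc+hR),
\]
where $R=\langle\sigma\rangle^{2a-1}v_1\in S^{a}$ and $R(x,0)=-2ai\,\omega\cdot\nabla b+O(h+\eta)$.

Integrate in $\sigma$ against $(2\pi i(\sigma-i0))^{-1}$. As $\nabla d\ne0$, the integral defining $u$ converges in the space of compactly supported distributions, so it commutes with $L$. We obtain $Lu=e^{i\Phi/h}(I(\ell bc)+hI(R))$ in a fixed neighbourhood of $\supp b$, and $Lu=O(h^\infty)$ in the rest of $\Omega$. In $\Omega$ we have $I(\ell bc)=0$ by Step 2. Applying \eqref{IF} to $R$ proves \eqref{b2}.

\emph{Step 4: Green's formula.} Fix $h$. By \eqref{tr}, $u-U_f=o(d^{a-1})$ at the boundary, where
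\[
f=\Gamma(a)^{-1}h^{1-a}\,b\,e^{i\Phi/h}B_+(x,0)\big|_{\partial\Omega}.
\]
By \eqref{b1} and \eqref{b2}, $|Au|\le C_hd^{-\beta}$ in $\Omega$, with $\beta=\max(a,1-a)<1$. Let $v=\int_0^\infty e^{-tH_0}(Au|_\Omega)\,dt$. By \eqref{CKS} and \eqref{mean}, $v=O(d^{a-\beta})=o(d^{a-1})$. By symmetry of the kernel, $(v,A\phi)=(Au,\phi)$ for $\phi\in H_0^{-1}L^\infty$.

Thus $W=u-U_f-v$ is $a$-harmonic, and hence smooth, in $\Omega$. It vanishes outside $\Omega$ and is $o(d^{a-1})$. For $\varepsilon>0$ the $a$-harmonic functions $\varepsilon U_1\pm\operatorname{Re}W$ and $\varepsilon U_1\pm\operatorname{Im}W$ tend to $+\infty$ at $\partial\Omega$. They cannot have a negative minimum in $\Omega$, so they are non-negative. Hence $W=0$.

Now \eqref{green} gives \eqref{b3} with $f_h=\Gamma(a+1)h^{1-a}e^{i\Phi/h}B_+(x,0)$. This involves only $\Phi$ and $\nabla\Phi$ on $\Sigma_\pm$. By \eqref{eik} and transversality, these are determined by the restrictions of $\Phi$ and $V$.
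\end{proof}

\section{Inverse problem: Uniqueness results}

In the first two subsections $\Omega$ is fixed, $\Sigma\subseteq\partial\Omega$ is open, $q_1,q_2$ are bounded and real, and
\begin{equation}\label{hyp}
\lambda_k^1=\lambda_k^2,\qquad\gamma\phi_k^1=\gamma\phi_k^2\ \mbox{ on }\Sigma,\qquad\forall k\ge k_0 .
\end{equation}
We write $\delta=q_1-q_2$.

\subsection{Integral identity \& boundary determination}
On $\Sigma\times\Sigma$ the difference $K^{q_2}-K^{q_1}$ is a finite sum. So Lemma \ref{lemid} gives, for distinct $x,y\in\Sigma$,
\begin{equation}\label{id}
\int_\Omega\delta\,P_x^{q_1}P_y^{q_2}=E_\tau(x,y):=\sum_{j=1}^2\sum_{k<k_0}(-1)^j\frac{\gamma\phi^j_k(x)\,\gamma\phi_k^j(y)}{\lambda_k^j+\tau}.
\end{equation}

\begin{Lemma}\label{bdry}
If $\delta\in C(\overline\Omega)$, then $\delta=0$ on $\Sigma$.
\end{Lemma}
\begin{proof}
We have $E_\tau=e_1\tau^{-1}+e_2\tau^{-2}+O(\tau^{-3})$, with $e_1,e_2$ bounded on $\Sigma\times\Sigma$. By \eqref{j2} and \eqref{Pb}, the left side of \eqref{id} is $O(\tau^{-2})$ for fixed $x\ne y$. So $e_1=0$, and \eqref{j2} gives
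\[
\limsup_{\tau\to\infty}\big|[\delta]_x+[\delta]_y\big|\le C|x-y|^{n+2a},
\]
with $C$ independent of $x,y$. By continuity, $[\delta]_x=\delta(x)[1]_x+o(1)$.

By the lower bounds in \eqref{CKS} and \eqref{pib}, we have $\theta\ge c$ on $\{d\ge\tau^{-1/2a}\}$, and this set carries a fixed fraction of the mass of $P^0_x$. Hence $[1]_x\ge c'>0$, uniformly in $x$ and in large $\tau$. If $\delta(x)\ne0$, taking $y$ close to $x$ gives a contradiction.
\end{proof}

\subsection{Integrals over chords}

\begin{Proposition}\label{chord}
Let $q_1,q_2\in\mathcal Q_a(\Omega)$ satisfy \eqref{hyp}, and fix an oblique chord with both ends in $\Sigma$. For almost every parallel chord close enough to it, the integral of $\delta$ over that chord is zero if $a\ne\frac12$, and lies in $2\pi\mathbb Z$ if $a=\frac12$.
\end{Proposition}

\begin{proof}
Take $\mathcal T$ so thin that $\Sigma_\pm\subset\Sigma$. Let $u=bw_h$ be as in Proposition \ref{beam}, and let $(\lambda_k,\phi_k)$ belong to a bounded potential $q$. Then \eqref{b2} and \eqref{b3} give
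\begin{equation}\label{coef}
\begin{split}
(\eta\lambda_k-1)(bw_h,\phi_k)={}&-2aih\big((\omega\cdot\nabla b)w_h,\phi_k\big)\\
&+\eta\int_\Sigma bf_h\,\gamma\phi_k+h(\tilde r,\phi_k),
\end{split}
\end{equation}
where $\tilde r=r+h^{2a-1}(q-V)u$.

\medskip\noindent\emph{Case $a>\frac12$.} For $f\in L^\infty(\partial\Omega)$ and $\lambda$ outside the spectrum put
\[
\mathcal P^q_\lambda f=\sum_k\frac{\int_{\partial\Omega}f\,\gamma\phi_k}{\lambda_k-\lambda}\,\phi_k .
\]
For $\lambda=-\tau$ this is the expansion of $\int_{\partial\Omega}f(x)P_x^q\,dS(x)$. That function lies in $L^2(\Omega)$. Indeed $(P_x^q,P_y^q)=\int_0^\infty te^{-\tau t}K^q(t,x,y)\,dt$, and $\int_{\partial\Omega}g_t(x-y)\,dS(y)\le Ct^{-1/2a}$ is integrable at $t=0$. So the series converges in $L^2$ and is holomorphic in $\lambda$.

Integrate \eqref{id} against bounded $f(x)\tilde f(y)$ supported in $\Sigma\times\Sigma$, and continue analytically. For non-real $\lambda$ with $|\lambda|$ large we get
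\begin{equation}\label{id2}
\Big|\int_\Omega\delta\;\mathcal P^{q_1}_\lambda f\;\mathcal P_\lambda^{q_2}\tilde f\,\Big|\le C|\lambda|^{-1}\|f\|_\infty\|\tilde f\|_\infty .
\end{equation}

Take $V=0$, $\Phi=\omega\cdot x$ and $\lambda=(1+2aih)/\eta$. Let $b_0\in C_c^\infty(\mathcal T)$ satisfy $\omega\cdot\nabla b_0=0$ in $\Omega$. Its profile on $\omega^\perp$ can be any test function supported close to the projection of the chord. With $b=b_0e^{-\omega\cdot x}$ and $q=q_1$, identity \eqref{coef} becomes
\[
u-\mathcal P_\lambda^{q_1}(bf_h)=h^{1-2a}\sum_k\frac{(\tilde r,\phi_k)}{\lambda_k-\lambda}\,\phi_k .
\]
We claim that the right side tends to $0$ in $L^2$. Its pairing with a finite combination $g$ of eigenfunctions is $(\tilde r,\psi)$, where $\psi=h^{1-2a}(H_{q_1}-\lambda)^{-1}g$. Since $\operatorname{Im}\lambda=2ah^{1-2a}$, we have $\|\psi\|\le\|g\|/2a$. The equation for $\psi$ then gives $\|A^{1/2}\psi\|\le Ch^{-a}\|g\|$. By \eqref{hardy},
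\[
\|(1+(h/d)^a)\psi\|\le C\|g\| .
\]
On the other hand, as $a>\frac12$,
\[
\frac{|\tilde r|}{1+(h/d)^a}\le C\big(h^{2a-1}+\langle d/h\rangle^{-2}\big),
\]
which tends to $0$ in $L^2(\Omega)$. This proves the claim. With \eqref{b1} it yields
\[
\mathcal P_\lambda^{q_1}(bf_h)=b_0\,e^{-\omega\cdot x}e^{i\omega\cdot x/h}+o(1)\quad\mbox{in }L^2(\Omega).
\]
Do the same for $q_2$, the reversed chord and a second profile $\tilde b_0$, with the same $\lambda$. The exponentials cancel in the product, so \eqref{id2} gives $\int_\Omega\delta\,b_0\tilde b_0=0$. The profiles are arbitrary, and the assertion follows.

\medskip\noindent\emph{Case $a\le\frac12$.} If $a<\frac12$, let $V_j$ be a smooth extension of $q_j$ and put $\varepsilon=0$. If $a=\frac12$, fix $\varepsilon>0$ and choose real $V_j\in C_c^\infty(\Omega)$ with $\|V_j-q_j\|\le\varepsilon$. In both cases $V_1=V_2$ on $\Sigma$; in the first this is Lemma \ref{bdry}.

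Choose a phase $\Phi_1$ for $V_1$, and two phases $\Phi_\pm$ for $V_2$ with $\Phi_\pm=\Phi_1$ on $\Sigma_\pm$. Proposition \ref{beam} provides $(w^1_h,f_h^1)$ and $(w_h^\pm,f_h^\pm)$, with
\begin{equation}\label{match}
f_h^\pm=f_h^1\quad\mbox{on }\Sigma_\pm .
\end{equation}

Let $T$ be slightly more than half the length of the chord. Let $b$ be supported in a small ball about the midpoint, and non-zero at the midpoint. Put $b_t=b(\cdot-t\omega)$. We take the ball so small that $b_t\in C_c^\infty(\mathcal T)$ for $|t|\le T$, that $b_{\pm T}=0$ on $\overline\Omega$, and that $b_t=0$ on $\Sigma_\mp$ for $0\le\pm t\le T$. We may also assume $\chi=0$ on $\supp b$. These choices do not depend on $\varepsilon$. Put
\[
u_1=bw_h^1=be^{i\Phi_1/h},\qquad u_\pm=bw_h^\pm=be^{i\Phi_\pm/h}.
\]

Fix a sign. For $k\ge k_0$ and $0\le\pm t\le T$ let
\[
y_k(t)=(b_tw_h^1,\phi_k^1)-(b_tw_h^\pm,\phi_k^2).
\]
Subtract the two identities \eqref{coef}, noting that $\partial_tb_t=-\omega\cdot\nabla b_t$. The boundary terms cancel exactly, by \eqref{hyp} and \eqref{match}. What remains is
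\[
2ai\,y_k'=h^{-1}(\eta\lambda_k-1)\,y_k-(\tilde r^1_t,\phi_k^1)+(\tilde r_t^\pm,\phi_k^2),\qquad y_k(\pm T)=0 .
\]
Since $\lambda_k$ is real,
\begin{equation}\label{ode}
|y_k(0)|\le\frac1{2a}\int_{0\le\pm t\le T}\Big(|(\tilde r_t^1,\phi_k^1)|+|(\tilde r_t^\pm,\phi_k^2)|\Big)\,dt .
\end{equation}

The remainders need not lie in $L^2$, so we smooth them with $S_j=e^{-\eta H_{q_j}}$. We have $\|S_j\Xi_h\|_{L^1}\le C\|\Xi_h\|_{L^1}\le Ch$. By \eqref{mean}, $\|S_j\Xi_h\|_\infty\le C$. Hence $\|S_j\Xi_h\|\le Ch^{1/2}$. The remainder belonging to $q_j$ satisfies
\[
|\tilde r_t|\le C_\varepsilon(h+\eta+\Xi_h)+\|b\|_\infty|q_j-V_j| .
\]
So $\|S_j\tilde r_t\|\le C\varepsilon+o(1)$ as $h\to0$, uniformly in $t$, with $C$ independent of $\varepsilon$. Multiply \eqref{ode} by $e^{-\eta\lambda_k}$ and use Minkowski's inequality:
\[
\Big(\sum_{k\ge k_0}e^{-2\eta\lambda_k}\big|(u_1,\phi_k^1)-(u_\pm,\phi_k^2)\big|^2\Big)^{1/2}\le C\varepsilon+o(1).
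\]
This holds for both signs, so we can eliminate $u_1$.

By \eqref{wkb}, $\|(\eta H_{q_2}-1)u_\pm\|\to0$. Consequently $\|S_2u_\pm-e^{-1}u_\pm\|\to0$, and $(u_\pm,\phi^2_k)\to0$ for $k<k_0$. We conclude that
\begin{equation}\label{shift}
\big\|b\,\big(e^{i(\Phi_--\Phi_+)/h}-1\big)\big\|=\|u_--u_+\|\le C\varepsilon+o(1).
\end{equation}

For $x\in\supp b$, let $Xg(x)$ be the integral of $g$ over the chord through $x$ in direction $\omega$. Differentiating \eqref{eik} gives $2a\,\omega\cdot\nabla\partial_\eta\Phi=-V$ at $\eta=0$. Integrate this from $\Sigma_-$ for $\Phi_--\Phi_1$, and from $\Sigma_+$ for $\Phi_+-\Phi_1$. The result is
\[
\Phi_--\Phi_+=\eta\,Y(x,\eta),\qquad Y\mbox{ smooth},\qquad Y(\cdot,0)=\tfrac1{2a}X(V_1-V_2).
\]

If $a=\frac12$, then $\eta=h$, and \eqref{shift} gives $\|b(e^{iX(V_1-V_2)}-1)\|\le C\varepsilon$. The map $X$ is bounded from $L^2(\Omega)$ to $L^2(\supp b)$. Letting $\varepsilon\to0$ gives $e^{iX\delta}=1$ a.e.\ on $\{b\ne0\}$.

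If $a<\frac12$, use $\nu=h^{2a-1}\to\infty$ as a continuous parameter, and put $\vartheta_\nu=\nu Y(\cdot,\eta)$. Since $\eta$ is a power of $\nu$, we have $\partial_\nu\vartheta_\nu=\frac1{2a}X\delta+O(\eta)$. Hence $\vartheta_{\nu+s}-\vartheta_\nu\to\frac s{2a}X\delta$ uniformly, for each $s\in\R$. By \eqref{shift}, $be^{i\vartheta_\nu}\to b$ in $L^2$. Therefore $e^{isX\delta/2a}=1$ on $\{b\ne0\}$ for every $s$, which means $X\delta=0$ there.
\end{proof}

\subsection{Full boundary data}
\begin{proof}[Proof of Theorem \ref{thm1}]
Fix $\omega\in\mathbb S^{n-1}$. By Sard's theorem, almost no line with direction $\omega$ is tangent to $\partial\Omega$. For all but countably many $\omega$, the boundary points with normal $\pm\omega$ have surface measure zero. For such $\omega$, almost every line with direction $\omega$ meets $\Omega$ in finitely many chords, all oblique.

Countably many of the neighbourhoods in Proposition \ref{chord} cover all oblique chords with direction $\omega$. So the function
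\[
R_\omega(y)=\int_\R\delta(y+t\omega)\,dt,\qquad y\in\omega^\perp,
\]
vanishes a.e.\ if $a\ne\frac12$, and takes values in $2\pi\mathbb Z$ a.e.\ if $a=\frac12$. Its Fourier transform is $\widehat\delta|_{\omega^\perp}$.

Let $a=\frac12$. Since
\[
\int_{\mathbb S^{n-1}}\int_{\omega^\perp}|\xi|\,|\widehat\delta(\xi)|^2\,d\xi\,d\omega=C\|\delta\|^2,
\]
we have $R_\omega\in H^{1/2}(\omega^\perp)$ for a.e.\ $\omega$. Using first the values of $R_\omega$, and then Plancherel's theorem and dominated convergence, we get
\[
\|R_\omega(\cdot+v)-R_\omega\|_{L^1}\le\|R_\omega(\cdot+v)-R_\omega\|_{L^2}^2=o(|v|),\qquad v\to0 .
\]
Thus $\nabla R_\omega=0$ as a distribution. As $R_\omega$ has compact support, $R_\omega=0$.

In all cases the continuous function $\widehat\delta$ vanishes on $\omega^\perp$ for a.e.\ $\omega$. Hence $\delta=0$.
\end{proof}

\subsection{Partial boundary data}
\begin{proof}[Proof of Theorem \ref{thm2}]
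\emph{The domain.} Choose a smooth open set $D\subset\Omega_1\cap\Omega_2$ which coincides with both near $x_0$. Let $x\ne y$ be points of $\Sigma$ close to $x_0$. Lemma \ref{lemid} with $\tilde q=0$, \eqref{j2} and \eqref{j3}, all applied in $\Omega_j$, give
\[
\frac{\tau\,(M^{q_j}-M^D)(x,y)}{m^D(x)\,m^D(y)}=\int_{\Omega_j\setminus D}J_xJ_y-J(x-y)\big([q_j]_x+[q_j]_y\big)+o(1).
\]
By hypothesis the left side does not depend on $j$. With $\alpha_\tau(x)=[q_1]_x-[q_2]_x$, it follows that
\[
S(x,y):=\frac1{J(x-y)}\int(1_{\Omega_1}-1_{\Omega_2})\,J_xJ_y=\lim_{\tau\to\infty}\big(\alpha_\tau(x)+\alpha_\tau(y)\big).
\]
For four distinct points we therefore have
\[
S(x,y)+S(x',y')=S(x,x')+S(y,y').
\]
Since $1_{\Omega_1}-1_{\Omega_2}$ vanishes near $x_0$, the function $S$ extends continuously by zero to the diagonal. Letting $x'\to x$ and $y'\to y$ gives $S(x,y)=0$. By Proposition \ref{dens} below, $1_{\Omega_1}=1_{\Omega_2}$ a.e. Both sets are smooth, so $\Omega_1=\Omega_2=:\Omega$.

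\medskip\noindent\emph{Case} (i). Now \eqref{id} holds with $E_\tau=0$. Let $x\ne y$ in $\Sigma$ be so close to $x_0$ that $\delta$ vanishes near both. Then \eqref{j1} gives
\[
0=\frac{\tau^2}{m(x)m(y)}\int_\Omega\delta\,P_x^{q_1}P_y^{q_2}\longrightarrow\int_\Omega\delta\,J_xJ_y .
\]
Proposition \ref{dens} yields $\delta=0$.

\medskip\noindent\emph{Case} (ii). By case (i), it suffices to show that $\delta=0$ near $x_0$. Choose Euclidean coordinates $(x_1,x'',x_n)$ centred at $x_0$ in which, locally, $\Omega=\{x_n>\psi(x_1,x'')\}$, with $\psi(0)=0$, $\nabla\psi(0)=0$ and $\partial_1^2\psi\ge2c>0$. If $n=2$ the variable $x''$ is absent.

Take $r$ small, with $3r\|\delta\|_\infty<2\pi$. Put $\epsilon=cr^2/2$, and take $\epsilon'\ll\epsilon$. Consider the segments
\[
\{(t,x'',\alpha+\beta t):|t|\le r\},\qquad|\alpha|<\epsilon,\quad|\beta|<\epsilon',\quad|x''|<\epsilon' .
\]
The function $t\mapsto\alpha+\beta t-\psi(t,x'')$ is strictly concave and is negative at $t=\pm r$. For $\alpha<-\epsilon/2$ it is negative throughout. So each segment either misses $\Omega$, or meets it in one oblique chord of length less than $3r$ with ends in $\Sigma$. Put
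\[
G_l(\alpha,\beta,x'')=\int_{-r}^rt^l\,\delta(t,x'',\alpha+\beta t)\,dt,\qquad l=0,1,2,\dots
\]
By Proposition \ref{chord}, $G_0=0$ a.e.; for $a=\frac12$ we use here that $3r\|\delta\|_\infty<2\pi$. In the sense of distributions $\partial_\alpha G_{l+1}=\partial_\beta G_l$, and $G_{l+1}=0$ for $\alpha<-\epsilon/2$. By induction all $G_l$ vanish. Hence $\delta=0$ a.e.\ on almost every one of these segments, and so near $x_0$.
\end{proof}

\section{Appendix}
\subsection*{Density result for products of Riesz kernels}
Some hypothesis on $\Sigma$ is needed in the next statement. If $\Sigma$ lies in a hyperplane, every function which is odd with respect to that hyperplane is orthogonal to all the products.

\begin{Proposition}\label{dens}
Let $\Sigma$ be a smooth hypersurface through $x_0$. Let $g\in L^\infty(\R^n)$ have compact support not containing $x_0$, and suppose that
\[
\int g\,J_xJ_y=0\qquad\mbox{for all distinct }x,y\in\Sigma\mbox{ near }x_0 .
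\]
Assume that either {\rm(a)} $n\ge3$ and $x_0$ is not umbilic, or {\rm(b)} $\Sigma$ lies on the boundary of a closed ball containing $\supp g$. Then $g=0$.
\end{Proposition}

\begin{proof}
Let $\kappa=\frac n2+a$, and put
\[
Q(p,s)=\int g(z)\,\big(|z-p|^2+s\big)^{-2\kappa}dz .
\]
This function is real analytic in $\R^n\times(0,\infty)$ and near $(x_0,0)$. We use Feynman's formula
\[
X^{-\kappa}Y^{-\kappa}=\frac{\Gamma(2\kappa)}{\Gamma(\kappa)^2}\int_0^1\frac{(t(1-t))^{\kappa-1}}{(tX+(1-t)Y)^{2\kappa}}\,dt,\qquad X,Y>0 .
\]
With $p_t=tx+(1-t)y$ and $s_t=t(1-t)|x-y|^2$ we have
\[
t|x-z|^2+(1-t)|y-z|^2=|z-p_t|^2+s_t .
\]
So the hypothesis becomes
\begin{equation}\label{feyn}
\int_0^1(t(1-t))^{\kappa-1}\,Q(p_t,s_t)\,dt=0 .
\end{equation}

(a) Write $\Sigma$ near $x_0$ as a graph $p_n=\psi(p')$ over a small ball $B'$ containing no umbilic points. Put $\widetilde Q(p',r,s)=Q(p',\psi(p')+r,s)$.

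Suppose $Q$ does not vanish identically near $(x_0,0)$. By analyticity, $\widetilde Q$ does not vanish to infinite order along $B'\times\{(0,0)\}$. So there is $N\ge0$ with
\[
\widetilde Q(p',r,s)=T_{p'}(r,s)+O\big((|r|+|s|)^{N+1}\big),
\]
where $T_{p'}$ is a homogeneous polynomial of degree $N$, smooth in $p'$, and $T_{y'}\ne0$ for some $y'\in B'$.

Let $y$ and $x$ be the points of $\Sigma$ over $y'$ and $y'+\epsilon v$, where $v\in\R^{n-1}\setminus\{0\}$. The coordinates $(r,s)$ of $(p_t,s_t)$ are
\[
\epsilon^2\,t(1-t)\Big(\tfrac12\psi''(y')(v,v),\ |v|^2+(\nabla\psi(y')\cdot v)^2\Big)+O(\epsilon^3).
\]
Divide \eqref{feyn} by $\epsilon^{2N}$ and let $\epsilon\to0$. This gives
\[
T_{y'}\Big(\tfrac12\psi''(y')(v,v),\ |v|^2+(\nabla\psi(y')\cdot v)^2\Big)=0\qquad\forall v\ne0 .
\]
The two arguments are a fixed non-zero multiple of the second fundamental form at $y$, and the first fundamental form. Since $y$ is not umbilic, their ratio fills an interval of positive length. Hence $T_{y'}=0$, a contradiction.

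Thus $Q=0$ near $(x_0,0)$, and so for all $s>0$. In particular $g*(1+|\cdot|^2)^{-2\kappa}=0$. The Fourier transform of this kernel is non-zero near the origin, and $\widehat g$ is entire. Therefore $g=0$.

(b) We may take the ball to be the unit ball. Then $s_t=1-|p_t|^2$, so \eqref{feyn} involves only
\[
Q_0(p)=Q(p,1-|p|^2)=\int g(z)\,\big(1+|z|^2-2z\cdot p\big)^{-2\kappa}dz .
\]
This is analytic for $|p|<1$ and near $x_0$.

Suppose it does not vanish identically near $x_0$. Then $Q_0=(1-|p|^2)^NQ_1$ there, with $Q_1$ smooth and not identically zero on $\Sigma$ in any neighbourhood of $x_0$. Dividing \eqref{feyn} by $|x-y|^{2N}$ and letting $x\to y$ gives $Q_1(y)=0$, a contradiction.

So $Q_0=0$ in the unit ball. Its Taylor coefficients at $p=0$ show that $(1+|z|^2)^{-2\kappa}g$ is orthogonal to every polynomial in $z/(1+|z|^2)$. This map is injective on the closed unit ball, and the Stone--Weierstrass theorem gives $g=0$.
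\end{proof}

\begin{thebibliography}{NSU}

\bibitem[Ab]{Ab} N. Abatangelo, \emph{Large $s$-harmonic functions and boundary blow-up solutions for the fractional Laplacian}, Discrete Contin. Dyn. Syst. 35 (2015).

\bibitem[Bo]{Bo} K. Bogdan, \emph{The boundary Harnack principle for the fractional Laplacian}, Studia Math. 123 (1997).

\bibitem[Br]{Br} H. Brezis, \emph{How to recognize constant functions. Connections with Sobolev spaces}, Russian Math. Surveys 57 (2002).

\bibitem[CKS]{CKS} Z.-Q. Chen, P. Kim and R. Song, \emph{Heat kernel estimates for the Dirichlet fractional Laplacian}, J. Eur. Math. Soc. 12 (2010).

\bibitem[Ch]{Ch} M. Choulli, \emph{An inverse spectral problem for a fractional Schr\"odinger operator}, arXiv:2211.12830.

\bibitem[CHS]{CHS} G. Covi, M. de Hoop and M. Salo, \emph{Geometrical optics for the fractional Helmholtz equation and applications to inverse problems}, arXiv:2412.14698.

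\bibitem[DG]{DG} S. Das and T. Ghosh, \emph{On fractional Borg--Levinson problem}, arXiv:2508.06998.

\bibitem[Es]{Es} G. Eskin, \emph{Boundary value problems for elliptic pseudodifferential equations}, Amer. Math. Soc., 1981.

\bibitem[Gh]{Gh} T. Ghosh, \emph{Nonlocal inverse problem with boundary response}, arXiv preprint, November 2020.

\bibitem[GSU]{GSU} T. Ghosh, M. Salo and G. Uhlmann, \emph{The Calder\'on problem for the fractional Schr\"odinger equation}, Anal. PDE 13 (2020).

\bibitem[GG]{GG} H. Gimperlein and M. Goffeng, \emph{Boundary determination from local boundary data for a fractional Calder\'on problem}, arXiv:2606.25044.

\bibitem[G14]{G14} G. Grubb, \emph{Local and nonlocal boundary conditions for $\mu$-transmission and fractional elliptic pseudodifferential operators}, Anal. PDE 7 (2014).

\bibitem[G18]{G18} G. Grubb, \emph{Green's formula and a Dirichlet-to-Neumann operator for fractional-order pseudodifferential operators}, Comm. Partial Differential Equations 43 (2018).

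\bibitem[IW]{IW} N. Ikeda and S. Watanabe, \emph{On some relations between the harmonic measure and the L\'evy measure for a certain class of Markov processes}, J. Math. Kyoto Univ. 2 (1962).

\bibitem[Is]{Is} H. Isozaki, \emph{Some remarks on the multi-dimensional Borg--Levinson theorem}, J. Math. Kyoto Univ. 31 (1991).

\bibitem[KKL]{KKL} A. Katchalov, Y. Kurylev and M. Lassas, \emph{Inverse boundary spectral problems}, Chapman \& Hall/CRC, 2001.

\bibitem[Kw]{Kw} M. Kwa\'snicki, \emph{Spectral analysis of subordinate Brownian motions on the half-line}, Studia Math. 206 (2011).

\bibitem[NSU]{NSU} A. Nachman, J. Sylvester and G. Uhlmann, \emph{An $n$-dimensional Borg--Levinson theorem}, Comm. Math. Phys. 115 (1988).

\bibitem[No]{No} R. G. Novikov, \emph{A multidimensional inverse spectral problem for the equation $-\Delta\psi+(v(x)-Eu(x))\psi=0$}, Funct. Anal. Appl. 22 (1988).

\bibitem[RS]{RS} X. Ros-Oton and J. Serra, \emph{The Dirichlet problem for the fractional Laplacian: regularity up to the boundary}, J. Math. Pures Appl. 101 (2014).

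\bibitem[St]{St} R. S. Strichartz, \emph{Radon inversion---variations on a theme}, Amer. Math. Monthly 89 (1982).

\bibitem[Ta]{Ta} M. E. Taylor, \emph{Pseudodifferential operators}, Princeton University Press, 1981.

\end{thebibliography}

\end{document}
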